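\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\maj}{\mathrm{MAJ}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\yes}{\mathsf{YES}}
\newcommand{\no}{\mathsf{NO}}
\newcommand{\tok}{\mathsf{tok}}
\newcommand{\ngt}{\mathsf{neg}}
\newcommand{\cop}{\mathsf{copy}}
\newcommand{\amp}{\mathsf{amp}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\flag}{\mathsf{flag}}

\title{Configuration Stability Is Hard to Test\\ in Majority Cellular Automata}
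\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A configuration of a threshold cellular automaton is stable if two applications of the rule restore it. Nakar and Ron asked whether stability can be tested with a number of queries that is independent of the size of the torus, or at least far below its side length. We show that in general it cannot. For the Majority rule with the von Neumann neighborhood on $\Z_n^d$, where $d$ is any sufficiently large constant, every tester makes $\Omega(n/\log n)$ queries, even if it is adaptive and has two-sided error. The same bound holds on the two-dimensional torus for Majority with a suitable fixed symmetric neighborhood, where it matches the generic $O(n)$ upper bound up to the logarithmic factor. The proofs rest on a structural result: fixed points of Majority contain rigid two-dimensional sheets, which can be made to simulate homomorphisms from the grid to any finite reflexive graph.
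\end{abstract}

\section{Introduction}

Under the Majority rule, every cell of a torus holds a state in $\pmo$ and repeatedly adopts the state that is most common among itself and its neighbors. Formally, if $\Gamma(\ell)$ is the set of neighbors of a cell $\ell$ in a regular graph of even degree, then
\[
\maj(\sigma)(\ell)=\sign\Big(\sigma(\ell)+\sum_{\ell'\in\Gamma(\ell)}\sigma(\ell')\Big).
\]
The \emph{von Neumann neighborhood} on $\Z_n^d$ is $\Gamma(\ell)=\{\ell\pm e_1,\dots,\ell\pm e_d\}$. Like every symmetric threshold rule, Majority leads each configuration to a cycle of length at most two~\cite{GO81}. The configurations on these cycles, those with $\maj^2(\sigma)=\sigma$, are called \emph{stable}.

Nakar and Ron~\cite{NR25} initiated the study of stability in property testing. A configuration is \emph{$\eps$-far} from stable if it differs from every stable configuration on more than an $\eps$-fraction of the cells. An \emph{$\eps$-tester} queries cells, and with probability at least $2/3$ accepts stable configurations and rejects $\eps$-far ones. Stability is defined by local constraints, so the generic tester of Ben-Eliezer~\cite{BE19} applies; for constant $\eps$ and $d\ge2$ it makes $O(n^{d-1})$ queries. Nakar and Ron asked whether threshold rules on the two-dimensional torus admit testers that do much better, ideally with no dependence on $n$. For the Threshold-2 rule they gave a tester with $O(1/\eps^2)$ queries. For Majority they described the stable configurations and left the testing problem open.

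One might expect a positive answer for every threshold rule. These rules are monotone, they decrease an energy, and in one dimension their stable configurations are easy to test. To our knowledge, no lower bound that grows with $n$ was known for any of them, except against one naive algorithm~\cite{NR25}. We show that this expectation is false, already for Majority.

\subsection{Our results}

\begin{theorem}\label{thm:high}
There is a constant $d_0$ such that for every $d\ge d_0$ there is an $\eps>0$ for which the following holds. For $n$ divisible by $12$, every $\eps$-tester for stability under the Majority rule on $\Z_n^d$ with the von Neumann neighborhood makes $\Omega(n/\log n)$ queries.
\end{theorem}

\begin{theorem}\label{thm:plane}
There are constants $\eps>0$ and $n_0$, and a finite set $\Gamma_0\subset\Z^2\setminus\{0\}$ that is invariant under the symmetries of the square, for which the following holds. For $n$ divisible by $n_0$, every $\eps$-tester for stability under the Majority rule on $\Z_n^2$ with the neighborhood $\Gamma(\ell)=\ell+\Gamma_0$ makes $\Omega(n/\log n)$ queries.
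\end{theorem}

Both bounds hold for adaptive testers with two-sided error. They hold even for distinguishing fixed points from configurations that are $\eps$-far from stable, so they also apply to testing whether a configuration is a fixed point. By Theorem~\ref{thm:plane}, the generic $O(n)$ tester is optimal up to a factor of $O(\log n)$ for the class of two-dimensional threshold rules.

The constants $d_0$ and $|\Gamma_0|$ are very large, and we have not tried to reduce them. Our results do not address the von Neumann neighborhood in small dimensions, including the two-dimensional case left open in~\cite{NR25}.

\subsubsection{Majority rule structural result}

The \emph{margin} of a cell is $\mu_\sigma(\ell)=\sigma(\ell)\sum_{\ell'\in\Gamma(\ell)}\sigma(\ell')$. A cell is \emph{content} if its margin is nonnegative. Thus $\sigma$ is a fixed point exactly when all its cells are content.

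We work on tori $T\times\Z_n^2$ with the von Neumann neighborhood, where $n\ge3$ and $T=\Z_{n_1}\times\dots\times\Z_{n_k}$ with all $n_i\ge12$. We call $T$ the \emph{cross-section} and the points $p\in\Z_n^2$ \emph{positions}. The elements of $\Z_{n_i}$ are written as $-5,\dots,n_i-6$. A cell is on the \emph{rim} if, for some $i\le k$, its $i$th coordinate is $-5$ or $n_i-6$.

\begin{definition}[homomorphism]
Two vertices of a graph $H$ are \textsf{compatible} if they are equal or adjacent. A map $f:\Z_n^2\to H$ is a \textsf{homomorphism} if it sends adjacent positions to compatible vertices. A map $f$ is \textsf{smooth at $p$} if $f(p)$ is compatible with the values at all four neighbors of $p$ and equal to at least two of them.
\end{definition}

\begin{proposition}\label{prop:hom}
Let $H$ be a finite graph and let $T$ be a cross-section of dimension $k\ge288|H|+153$. There are patterns $\tau_g:T\to\pmo$, one for each $g\in H$ and all equal on the rim, such that the following hold for every $n$.
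\begin{enumerate}
\item If $f:\Z_n^2\to H$ is smooth at $p$, then all cells at position $p$ are content in the configuration $\sigma_f(b,p')=\tau_{f(p')}(b)$.
\item Suppose that all cells of $\sigma$ off the rim are content, and that $\sigma(\cdot,p_0)$ is one of the patterns for some position $p_0$. Then there is a homomorphism $f:\Z_n^2\to H$ such that $f(p)=g$ whenever $\sigma(\cdot,p)=\tau_g$.
\end{enumerate}
\end{proposition}

The second item is a rigidity statement. A single correct cross-section, which has constant size, constrains a fixed point at all $n^2$ positions.

\subsection{An overview of the proof}

\noindent\textbf{Rigid sheets.}
Gadgets that need their surroundings to be intact are of little use for a testing lower bound, because changing an $\eps$-fraction of the cells can cut all their wires. We need a structure that cannot be damaged at one position without being damaged everywhere. A cell whose margin inside its cross-section is $-4$ must agree with its four neighbors at the adjacent positions. However, the cells that disagree with it may change there and release it. We prevent this with a conservation law. We find a finite set of cells, each of margin $-4$, whose \emph{total} margin cannot be raised by any change outside the set. No single margin can drop below $-4$, so none can rise either, and the set persists at all positions. The key ingredient is an explicit pattern in $\Z^6$.

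\smallskip\noindent\textbf{Programming the sheets.}
We surround a few free cells by rigid ones, which give each free cell a threshold of our choice. This realizes an arbitrary threshold network on a subgraph of the hypercube (Section~\ref{sec:embed}). A particular network then enforces the homomorphism constraints (Section~\ref{sec:net}).

\smallskip\noindent\textbf{A hard homomorphism problem.}
Duplicating a hyperplane of cells turns a fixed point into a fixed point. Hence whatever we simulate can be stretched, and its hardness must survive stretching. We record the evolution of a linear cellular automaton as a labeling of the grid edges by group elements whose product around every square is trivial. Such products are unaffected by stretching. In the negative instances the evolution is restarted from a fresh random state at a random time. A counting argument shows that this cannot be repaired cheaply, and a spectral argument shows that $q$ queries can detect only $O(q\log n)$ of the possible restart times (Section~\ref{sec:lower}).

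\subsection{Related Work}

The closest work is~\cite{NR25}, which also notes that the tester of~\cite{BE19} carries over from arrays to tori. The one-dimensional Majority rule with an arbitrary radius was analyzed in~\cite{NR22}. Ben-Eliezer~\cite{BE19} proved polynomial lower bounds for local properties. They concern non-adaptive testers and purpose-built properties over alphabets that grow with $n$.

Goldreich and Ron~\cite{GR17} introduced the problem of testing whether a sequence of configurations follows a given rule, and proved a polynomial lower bound for a purpose-built rule. Our bounds transfer to their problem for Majority, once the sequence is at least twice as long as the longest transient. Indeed, a constant sequence $\sigma,\sigma,\dots$ follows the rule if $\sigma$ is a fixed point, and it is $\eps/2$-far from doing so if $\sigma$ is $\eps$-far from stable.

Predicting Majority is P-complete in dimension at least three~\cite{Moo97}, and also in dimension two~\cite{MR26}. Those constructions use the transient dynamics and do not have to withstand changes to a constant fraction of the cells.

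We borrow several ideas. Group-valued obstructions for tilings go back to~\cite{CL90,GP95}, and were developed for graph homomorphisms in~\cite{CGHO25}. Deriving adaptive lower bounds from the absence of short linear relations follows~\cite{BHR05}. Claim~\ref{clm:gap} is in the style of the analysis of Margulis-type expanders in~\cite{JM87}. The locks of Section~\ref{sec:net} resemble constraint logic~\cite{HD05}. The proofs below do not rely on any of these results.

\section{The lower bounds}\label{sec:lower}

In this section we derive Theorems~\ref{thm:high} and~\ref{thm:plane} from Proposition~\ref{prop:hom}. Throughout, $N$ is a large integer, $\Omega=\{0,\dots,N-1\}^2$ and $\Omega^+=\{-3,\dots,N+2\}^2$. Logarithms are to base $2$.

\subsection{A linear automaton without short relations}

Let $\F$ be the field with $17$ elements, $R=\F[z,z^{-1}]$ and $V=R^2$. The \emph{degree} of a nonzero vector or matrix over $R$ is the largest exponent of $z$ in it. A \emph{mixing matrix} is a matrix
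\[
M=\kappa'\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\kappa=M^+z+M^-z^{-1},\qquad \kappa,\kappa'\in GL_2(\F),
\]
where $M^+$ and $M^-$ have entries in $\F$. It is \emph{random} if $\kappa$ and $\kappa'$ are uniform and independent. The transpose and the inverse of a random mixing matrix are again random mixing matrices.

\begin{claim}\label{clm:gap}
For a random mixing matrix $M$, the matrix $P(u,u')=\Pr[Mu=u']$, indexed by $V\setminus\{0\}$, has $\ell^2$ operator norm at most $1/2$.
\end{claim}
\begin{proof}
Let $u\ne0$. The leading coefficient of $\kappa u$ is uniform in $\F^2\setminus\{0\}$, so its first entry is nonzero with probability $17/18$. In that case $\deg Mu=\deg u+1$. The same holds for $M^{-1}$.

All rows and columns of $P$ sum to $1$. Write $P=P_1+P_2$, where $P_1$ keeps the entries with $\deg u'\le\deg u$. The row sums of $P_1$ and the column sums of $P_2$ are at most $1/18$. By Schur's test each of the two has norm at most $1/\sqrt{18}$, and $2/\sqrt{18}<1/2$.
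\end{proof}

A \emph{program} is a sequence $(M_t)_{t\in\Z}$ of mixing matrices. A \emph{trajectory} is an array $w:\Z^2\to\F^2$ that satisfies, for all $i$ and $t$,
\begin{equation}\label{eq:rule}
w(i,t+1)=M_t^+w(i-1,t)+M_t^-w(i+1,t).
\end{equation}
Writing row $t$ as the formal series $w_t=\sum_iw(i,t)z^i$, this says $w_{t+1}=M_tw_t$. Since $M_t$ is invertible over $R$, any one row determines a trajectory. In a \emph{random trajectory} row $0$ is uniformly distributed, and hence so is every row. We consider three distributions on arrays.
\begin{itemize}
\item $\yes$ is a random trajectory.
\item $\no_c$ takes the rows $t<c$ from one random trajectory and the rows $t\ge c$ from an independent one.
\item $\no$ is $\no_c$ for a uniformly random integer $c\in[N/3,2N/3]$.
\end{itemize}

A \emph{check} is a function $s:\Omega^+\to\F^2$. Its \emph{weight} is the size of its support, and its value on $w$ is $\sum_{i,t}s(i,t)\cdot w(i,t)$. Put $s_t=\sum_is(i,t)z^{-i}\in V$, and define
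\[
u_{N+3}=0,\qquad u_t=s_t+M_t^{\top}u_{t+1}\quad(-3\le t\le N+2).
\]
On a trajectory, the rows from $t$ onwards contribute the constant term of $u_t^\top w_t$ to the value of $s$. So $s$ vanishes on all trajectories if and only if $u_{-3}=0$, in which case we call it a \emph{relation}. We say that $s$ \emph{crosses} $t$ if $u_t\ne0$. By the same computation, $s$ vanishes identically under $\no_c$ if and only if it is a relation that does not cross $c$.

\begin{claim}\label{clm:program}
For large $N$ there is a program for which every relation of weight $q\ge1$ crosses fewer than $4q\log N$ values of $t$.
\end{claim}
\begin{proof}
Choose the matrices $M_t$ independently at random, and fix a check $s$. Let $X_t$ be the number of $t'>t$ with $u_{t'}\ne0$, and let $\nu_t(u)=\mathbb{E}[2^{X_t}\mathbf 1_{u_t=u}]$. The vector $\nu_t$ is obtained from $\nu_{t+1}$ by applying the identity to the coordinate $0$, applying $2P^\top$ to the other coordinates, and translating by $s_t$. By Claim~\ref{clm:gap} this does not increase the $\ell^2$ norm. Hence $\nu_{-3}(0)\le\|\nu_{N+3}\|_2=1$.

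By Markov's inequality, $s$ is a relation that crosses at least $4q\log N$ values with probability at most $N^{-4q}$. There are at most $(17(N+6))^{2q}$ checks of weight $q$, so a union bound over all $q\ge1$ and all checks completes the proof.
\end{proof}

We fix such a program from now on.

\begin{lemma}\label{lem:indist}
If an adaptive algorithm queries at most $q$ entries of $w$, all in $\Omega^+$, then
\[
\Pr_{\no}[\text{accept}]\ge\Pr_{\yes}[\text{accept}]-O(q\log N/N).
\]
\end{lemma}
\begin{proof}
For $Q\subseteq\Omega^+$ with $|Q|\le q$, let $\mathrm{Bad}(Q)$ be the set of values crossed by some relation supported in $Q$. These relations form a vector space on which each $u_t$ is linear, so a random one crosses any given element of $\mathrm{Bad}(Q)$ with probability at least $16/17$. Claim~\ref{clm:program} gives $|\mathrm{Bad}(Q)|\le5q\log N$.

Under both $\yes$ and $\no_c$, the restriction of $w$ to $Q$ is uniform on a linear subspace. If $c\notin\mathrm{Bad}(Q)$, the two subspaces are annihilated by the same checks, so they coincide.

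Now fix the coins of the algorithm and consider an accepting leaf of its decision tree, with query set $Q$. The leaf is reached with the same probability under $\yes$ as under $\no_c$, for all but $5q\log N$ values of $c$. Average over $c$ and sum over the accepting leaves.
\end{proof}

\subsection{Flat labelings}

Let $G=V\rtimes GL_2(R)$, with the product $(a,A)(b,B)=(a+Ab,AB)$. We call $a$ the \emph{translation part} of $(a,A)$ and $A$ its \emph{linear part}.

\begin{definition}[flat labeling]
A \textsf{labeling} of a rectangular grid assigns an element of $G$ to each directed edge, with opposite edges receiving inverse elements. It is \textsf{flat} if the product around every unit square is the identity. The product along every closed walk is then the identity as well.
\end{definition}

An array $w$ defines a labeling $\lambda_w$ of $\Z^2$ by
\begin{align*}
(i,t)\to(i+1,t)&:\quad\big(w(i,t),\;zI\big),\\
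(i,t)\to(i,t+1)&:\quad\big(M_t^{-1}[M_t^-w(i,t)z^{-1}-M_t^+w(i-1,t)],\;M_t^{-1}\big).
\end{align*}
Consider the two paths of length two from $(i,t)$ to $(i+1,t+1)$. Both products have linear part $zM_t^{-1}$. Their translation parts, multiplied by $M_t$, are
\[
M_t^-w(i,t)z^{-1}+M_t^-w(i+1,t)\quad\text{and}\quad M_t^-w(i,t)z^{-1}-M_t^+w(i-1,t)+w(i,t+1).
\]
So the square is flat exactly when \eqref{eq:rule} holds at $(i,t)$.

Let $S$ consist of the identity, all labels of the two forms above (for all mixing matrices), and their inverses. This is a finite set that does not depend on $N$. Let $S'$ be the set of products of two elements of $S$. The linear parts of the elements of $S'$, and their inverses, have degree at most $2$.

\begin{lemma}\label{lem:far}
There is a constant $\eta>0$ such that, with probability $1-o(1)$ over $w\sim\no$, every flat labeling of $\Omega$ with labels in $S'$ differs from $\lambda_w$ on more than $\eta^2N^2/2$ edges.
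\end{lemma}
\begin{proof}
Fix $c$ and the rows of $w$ below $c$, and let $\eta<1/20$. Suppose that a flat labeling $\lambda$ with labels in $S'$ differs from $\lambda_w$ on at most $\eta^2N^2/2$ edges. Then there are rows $t_1\in[c-\eta N,c)$ and $t_2\in[c,c+\eta N)$ in each of which at most $\eta N$ horizontal edges were changed. Call the set of changed edges of a row, together with their new labels, its \emph{modification}. The number of possible modifications of a row is at most $B=\sum_{j\le\eta N}\binom Nj|S'|^j$.

By flatness, the product of $\lambda$ along row $t_2$ is determined by its products along row $t_1$ and along the two sides of $\Omega$ between these rows. Given $t_1$ and $t_2$, it therefore lies in a set of at most $B|S'|^{4\eta N}$ elements that does not depend on row $t_2$ of $w$.

Fix one such element and a modification of row $t_2$. We claim that the modified row has this product with probability at most $17^{-N/2}$. Let $L_i$ be the linear part of the product of its first $i$ labels, which depends only on the modification. The translation part of the whole product is a constant plus $\sum_iL_iw(i,t_2)$, where the sum is over the unchanged edges. The vectors $w(i,t_2)$ are uniform and independent, so it suffices to show that this linear map has rank at least $N/2$.

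The sequence $\deg L_i$ starts at $0$. It rises by exactly $1$ at an unchanged edge and moves by at most $2$ at a changed one, so it ends at $N-1-3\eta N$ or higher. For each integer $j\ge0$ below its final value, some step goes from at most $j$ to above $j$. The changed edges account for at most $2\eta N$ values of $j$. Hence $\deg L_i$ takes at least $N-1-5\eta N\ge N/2$ distinct values on unchanged edges. Each $L_i$ has a column of degree $\deg L_i$, and vectors of distinct degrees are linearly independent over $\F$. This proves the claim.

Altogether, $\lambda$ exists with probability at most $N^2B^2|S'|^{4\eta N}17^{-N/2}$, which is $o(1)$ when $\eta$ is small enough.
\end{proof}

\subsection{The target graph}

A \emph{picture} is a pair $(a,\phi)$, where $a\in\Z_5^2$ and $\phi$ is a flat labeling of the grid $\{-2,\dots,2\}^2$ with labels in $S$. Let $H$ be the following graph on the set of pictures. Two pictures $g=(a,\phi)$ and $g'=(a',\phi')$ are adjacent if $a'=a+e$ for some $e\in\{\pm e_1,\pm e_2\}$, and $\phi'$, when centered at $e$, agrees with $\phi$ on their common edges. In that case let $\gamma(g,g')$ be the label of the edge $0\to e$ in $\phi$. Let $\gamma(g,g)$ be the identity. Note that $\gamma(g',g)=\gamma(g,g')^{-1}$, and that $H$ is a fixed finite graph.

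\begin{claim}\label{clm:square}
If $g_0,g_1,g_2,g_3,g_4=g_0$ are consecutively compatible, then the product $\gamma(g_0,g_1)\cdots\gamma(g_3,g_4)$ is the identity.
\end{claim}
\begin{proof}
The four displacements lie in $\{0,\pm e_1,\pm e_2\}$ and sum to zero modulo $5$, so they form a closed walk in $\Z^2$. Any two points of this walk are at distance at most $2$. Center each picture at its point. Then every picture contains all edges of the walk, and consecutive pictures agree on them. The product is therefore a product along a closed walk in the flat labeling of $g_0$.
\end{proof}

For an array $w$ and $a\in\Omega$, let $g_w(a)$ consist of $a\bmod5$ and the restriction of $\lambda_w$ to the $5\times5$ grid centered at $a$. If this restriction is not flat, let $g_w(a)$ be some fixed picture. Define $\pi:\Z_{4N}\to\{0,\dots,N-1\}$ by $\pi(i)=\pi(4N-1-i)=\lfloor i/2\rfloor$ for $0\le i<2N$, and define $f_w:\Z_{4N}^2\to H$ by
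\[
f_w(p_1,p_2)=g_w(\pi(p_1),\pi(p_2)).
\]
Each value of $f_w$ is determined by $O(1)$ entries of $w$ in $\Omega^+$. Under $\yes$, the map $f_w$ is smooth everywhere. Under $\no_c$ it is smooth at all but $O(N)$ positions, because \eqref{eq:rule} can fail only for $t=c-1$.

\subsection{Proofs of Theorems~\ref{thm:high} and~\ref{thm:plane}}

The next observation lets us replace stable configurations by fixed points.

\begin{observation}\label{obs:fixed}
Let $\sigma$ be a stable configuration on a $2d$-regular bipartite graph. The configuration that equals $\sigma$ on one side and $\maj(\sigma)$ on the other is a fixed point.
\end{observation}
\begin{proof}
Let $\sigma'=\maj(\sigma)$. Every cell $\ell$ has at least $d$ neighbors whose state in $\sigma$ is $\sigma'(\ell)$. Since $\sigma=\maj(\sigma')$, it also has at least $d$ neighbors whose state in $\sigma'$ is $\sigma(\ell)$.
\end{proof}

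\paragraph{The two tori.}
Let $k\ge288|H|+153$ and $d=k+2$. For Theorem~\ref{thm:high}, let $T=\Z_{12}^k$ and $n=4N$. Cutting each of the first $k$ coordinates into intervals of length $12$ partitions the cells of $\Z_n^d$ into copies of $T\times\Z_{4N}^2$.

For Theorem~\ref{thm:plane}, take $k$ even. Let $n_1,\dots,n_{k/2}$ be distinct primes greater than $12$, let $\Pi$ be their product, and let $n=4\Pi N$ and $T=(\prod_i\Z_{n_i})^2$. Let $\Gamma_0$ consist of the $2d$ vectors $(\pm j,0)$ and $(0,\pm j)$ with $j\in\{\Pi,\Pi/n_1,\dots,\Pi/n_{k/2}\}$. By the Chinese remainder theorem, the map
\[
((b,b'),p)\mapsto\Big(\Pi p_1+\sum_ib_i\Pi/n_i,\;\;\Pi p_2+\sum_ib'_i\Pi/n_i\Big),
\]
with $b_i,b_i'\in\{-5,\dots,n_i-6\}$, identifies the cells of $\Z_n^2$ with one copy of $T\times\Z_{4N}^2$.

In both cases the graph is $2d$-regular and bipartite. Its edges are those of the copies, with one exception: an edge that wraps around a coordinate of $T$ may lead to the same rim cell of $T$ at another position or in another copy. The patterns $\tau_g$ agree on the rim, so the exception does not affect the first item of Proposition~\ref{prop:hom}. The second item only involves the neighbors of cells off the rim, so it applies to every copy.

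\paragraph{The hard instances.}
Let $\sigma_w$ be the configuration that equals $\sigma_{f_w}$ on every copy. Under $\yes$ it is a fixed point. Under $\no$, all but an $O(1/N)$-fraction of its cells are content.

Let $w\sim\no$, and suppose that $\sigma_w$ differs from a stable configuration on at most an $\eps$-fraction of the cells. One step of the rule increases the distance between two configurations by a factor of at most $2d+1$. Observation~\ref{obs:fixed} thus gives a fixed point $\hat\sigma$ that differs from $\sigma_w$ on at most a fraction $\eps'=(2d+2)\eps+O(1/N)$ of the cells. The same bound holds within some copy. In that copy, $\hat\sigma(\cdot,p)=\tau_{f_w(p)}$ for all but an $\eps'|T|$-fraction of the positions. If $\eps'|T|<1$, then Proposition~\ref{prop:hom} gives a homomorphism $f$ that agrees with $f_w$ at all but $16\eps'|T|N^2$ positions.

For $e\in\{e_1,e_2\}$, label the edge $a\to a+e$ of $\Omega$ by
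\[
\gamma\big(f(2a),f(2a+e)\big)\,\gamma\big(f(2a+e),f(2a+2e)\big)\in S'.
\]
This labeling is flat by Claim~\ref{clm:square}. It agrees with $\lambda_w$ on every edge for which $f=f_w$ at these three positions, apart from $O(N)$ edges near row $c$. Each position is used by at most four edges, so the two labelings differ on at most $64\eps'|T|N^2+O(N)$ edges. For a small enough constant $\eps$, this is less than $\eta^2N^2/2$. By Lemma~\ref{lem:far}, $\sigma_w$ is therefore $\eps$-far from stable with probability $1-o(1)$ under $\no$.

An $\eps$-tester thus accepts $\sigma_w$ with probability at least $2/3$ under $\yes$, and at most $1/3+o(1)$ under $\no$. Each of its queries can be answered with $O(1)$ queries to $w$. By Lemma~\ref{lem:indist} it makes $\Omega(N/\log N)=\Omega(n/\log n)$ queries. \qed

\section{Proof of the structural result}\label{sec:net}

We prove Proposition~\ref{prop:hom} through an intermediate model in which every vertex has its own threshold.

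\begin{definition}[network]
A \textsf{network} is an induced subgraph $\Net$ of a hypercube $\{0,1\}^r$ in which every vertex $v$ has an \textsf{active state} $\alpha(v)\in\pmo$ and a \textsf{tolerance} $t(v)\in\{0,\dots,\deg v+4\}$. An \textsf{assignment} is a map $a:\Net\times\Z_n^2\to\pmo$. The \textsf{load} of $(v,p)$ is the number of its neighbors in the Cartesian product $\Net\times\Z_n^2$ whose state is $-\alpha(v)$. We say that $(v,p)$ is \textsf{satisfied} if $a(v,p)\neq\alpha(v)$ or its load is at most $t(v)$.
\end{definition}

\begin{proposition}\label{prop:embed}
Let $\Net\subseteq\{0,1\}^r$ be a network and let $T$ be a cross-section of dimension $k\ge32r+57$. There are cells $\iota(v)\in T$ for $v\in\Net$, and patterns $\tau[a_0]:T\to\pmo$ for $a_0:\Net\to\pmo$, all equal on the rim and with $\tau[a_0](\iota(v))=a_0(v)$, such that the following hold for every $n$.
\begin{enumerate}
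\item If an assignment $a$ satisfies $(v,p)$ for all $v$, then all cells at position $p$ are content in the configuration $(b,p')\mapsto\tau[a(\cdot,p')](b)$.
\item Suppose that all cells of $\sigma$ off the rim are content, and that $\sigma(\cdot,p_0)=\tau[a_0]$ for some $p_0$ and $a_0$. Then the assignment $(v,p)\mapsto\sigma(\iota(v),p)$ is satisfied everywhere.
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:embed} is proved in Section~\ref{sec:embed}. Here we build a network for a given graph $H$, with $r=9|H|+3$.

\subsection{The network}

For each $g\in H$ there are \emph{variables} $\tok_g$, $\ngt_g$, $\cop_g$, $\amp_g^i$, $\lock_g^j$ and $\flag_g^{ij}$, where $i\in\{1,2\}$ and $j\in\{1,\dots,5\}$. The variable $\flag_g^{ij}$ is adjacent to $\amp_g^i$ and to $\lock_g^j$.

A \emph{clause} of sign $s$ on a set $X$ of variables will demand that some variable in $X$ have state $s$. It consists of a \emph{clause vertex}, adjacent to the variables in $X$, and an \emph{anchor}, adjacent only to the clause vertex. Both have active state $s$. The clause vertex has tolerance $|X|-1$ and the anchor has tolerance $0$. We use the following clauses, for all $g$, $i$ and $j$:
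\begin{enumerate}
\item[(C1)] sign $+$ on $\{\tok_h:h\in H\}$ (a single clause);
\item[(C2)] sign $-$ on $\{\tok_g,\ngt_g\}$;
\item[(C3)] sign $+$ on $\{\ngt_g,\cop_g\}$, and on $\{\ngt_g,\amp_g^i\}$;
\item[(C4)] sign $-$ on $\{\cop_g,\lock_g^j\}$;
\item[(C5)] sign $+$ on $\{\ngt_g,\lock_h^j\}$, for each $h$ incompatible with $g$.
\end{enumerate}
The variable $\amp_g^i$ has active state $+$ and tolerance $2$. The variable $\lock_g^j$ has active state $-$ and tolerance $2+c_g$, where $c_g$ is the number of vertices of $H$ incompatible with $g$. This is also the number of clauses of sign $+$ that contain $\lock_g^j$. Every other variable $v$ has active state $+$ and tolerance $\deg v+4$, so it is always satisfied.

To place this graph in a hypercube, let $U$ be the set of the $9|H|$ variables of types $\ngt$, $\cop$, $\amp$ and $\lock$. We represent vertices by subsets of $U\cup\{o_1,o_2,o_3\}$.
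\begin{itemize}
\item A variable $u\in U$ is $\{u\}$.
\item A flag, or a clause vertex of (C3)--(C5), is the pair of its two neighbors in $U$.
\item The variable $\tok_g$ is $\{\ngt_g,o_1,o_2\}$. The clause vertex of (C2) is $\{\ngt_g,o_1\}$, and that of (C1) is $\{o_1,o_2\}$.
\item An anchor is the set of its clause vertex with $o_3$ added.
\end{itemize}
These sets are distinct, and two of them differ in exactly one element if and only if the corresponding vertices are adjacent.

\subsection{The proof of Proposition~\ref{prop:hom}}

For $g\in H$ define $a_g:\Net\to\pmo$ as follows. All clause vertices and anchors are in their active states. The variables $\tok_h$, $\cop_h$, $\amp_h^i$ and $\flag_h^{ij}$ are $+$ if and only if $h=g$, and $\ngt_h$ is $-$ if and only if $h=g$. The variable $\lock_h^j$ is $-$ if and only if $h$ is compatible with $g$. All clauses hold in $a_g$. Let $\tau_g=\tau[a_g]$.

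\begin{proof}[Proof of the first item]
Let $f$ be smooth at $p$, and consider the assignment $a(\cdot,p')=a_{f(p')}$. By Proposition~\ref{prop:embed}, it suffices to show that every vertex is satisfied at $p$. This is clear for clause vertices and anchors.

If $\amp_h^i$ is active at $p$, then its flags and its clause vertex are $+$. Its load comes only from adjacent positions with a different value of $f$, and there are at most two of these.

If $\lock_h^j$ is active at $p$, then it has load $c_h$ from clause vertices. When $f(p)=h$, its two flags add $2$. The adjacent positions add nothing, since their values are compatible with $h$. When $f(p)\ne h$, the flags add nothing and the adjacent positions add at most $2$.
\end{proof}

\begin{proof}[Proof of the second item]
By Proposition~\ref{prop:embed}, the assignment $(v,p)\mapsto\sigma(\iota(v),p)$ is satisfied everywhere. The anchors are active at $p_0$ and have tolerance $0$. So they are active at all positions, and so are the clause vertices. Hence every clause holds at every position. By (C1) we can choose, for each $p$, a vertex $f(p)$ such that $\tok_{f(p)}$ is $+$ at $p$. If $\sigma(\cdot,p)=\tau_g$, then the only choice is $g$.

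Let $p$ and $p'$ be adjacent, and let $g=f(p)$. By (C2)--(C4), both variables $\amp_g^i$ and all five variables $\lock_g^j$ are active at $p$. Each $\amp_g^i$ has at most two flags in state $-$, so for some $j$ both flags of $\lock_g^j$ are $+$. These flags and the $c_g$ clause vertices use up its tolerance, and so $\lock_g^j$ is $-$ at $p'$ as well. If $f(p')$ were incompatible with $g$, then (C2) and (C5) would force $\lock_g^j$ to be $+$ at $p'$. Thus $f$ is a homomorphism.
\end{proof}

\section{Proof of the network embedding}\label{sec:embed}

In this section we prove Proposition~\ref{prop:embed}. The margin of a pattern on $T$ is computed with respect to the neighbors in $T$. In a product of graphs, the margin is the sum of the \emph{contributions} of the factors.

\subsection{Auxiliary claims and observations}

We begin with the conservation law. Let $\sigma$ be a configuration on $T\times\Z_n^2$, fix a position $p_0$, and let $\tau=\sigma(\cdot,p_0)$. A cell $b\in T$ is \emph{frozen} if $\sigma(b,p)=\tau(b)$ for all $p$.

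\begin{claim}\label{clm:freeze}
Let $C\subseteq T$. Suppose that $\mu_\tau(b)=-4$ for all $b\in C$, and that all cells of $C\times\Z_n^2$ are content in $\sigma$. For $u\notin C$, let
\[
\nu_C(u)=\sum_{b\in C\cap\Gamma(u)}\tau(u)\tau(b).
\]
If every $u$ with $\nu_C(u)<0$ is frozen, then all cells of $C$ are frozen, and so is every $u$ with $\nu_C(u)>0$.
\end{claim}
\begin{proof}
Write $\sigma_p=\sigma(\cdot,p)$. Call $p$ \emph{good} if $\sigma_p=\tau$ on $C$ and $\mu_{\sigma_p}=-4$ on $C$. The position $p_0$ is good. Let $p$ be good and let $p'$ be adjacent to it. For $b\in C$, the cell $(b,p)$ is content, so it agrees with its neighbors at all four adjacent positions. Hence $\sigma_{p'}=\tau$ on $C$, and therefore
\[
\sum_{b\in C}\big(\mu_{\sigma_{p'}}(b)+4\big)=\sum_{u\notin C}\nu_C(u)\big(\sigma_{p'}(u)\tau(u)-1\big).
\]
Every term on the left is nonnegative, because $(b,p')$ is content. Every term on the right is nonpositive, by the assumption on $\nu_C$. So all terms vanish. Thus $p'$ is good, and $\sigma_{p'}(u)=\tau(u)$ whenever $\nu_C(u)>0$. The claim follows since $\Z_n^2$ is connected.
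\end{proof}

The next claim supplies negative margins of the kind that Claim~\ref{clm:freeze} requires.

\begin{claim}\label{clm:core}
There are intersecting sets $\Lambda\subseteq\{-2,\dots,3\}^6$ and $F\subseteq\{-1,\dots,2\}^6$ such that the pattern $\beta:\Z^6\to\pmo$ that is $+1$ exactly on $\Lambda$ has the following properties.
\begin{enumerate}
\item[(a)] $\mu_\beta\ge-2$ everywhere; that is, every cell disagrees with at most $7$ of its $12$ neighbors.
\item[(b)] $\mu_\beta=-2$ on $F$.
\item[(c)] $\sum_{b\in F\cap\Gamma(u)}\beta(u)\beta(b)\ge0$ for every $u\notin F$.
\end{enumerate}
The same holds on every six-dimensional torus with sides at least $12$.
\end{claim}
\begin{proof}
Write each point of $\Z^6$ uniquely as $(s,y)$ with $s\in\{0,1\}^6$ and $y\in\Z_{\ge0}^6$, where the $i$th coordinate of the point is $1+y_i$ if $s_i=1$ and $-y_i$ if $s_i=0$. The neighbors of $(s,y)$ are the points $(s,y\pm e_i)$ with nonnegative second part, and one \emph{mirror} neighbor $(s\oplus e_i,y)$ for each $i$ with $y_i=0$.

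Let $A_s=\{1,2,3\}$ if $s$ has even weight, and $A_s=\{4,5,6\}$ otherwise. Let $i^*$ be the index with $|i-i^*|=3$. Let $\Lambda$ be the union, over all $s$ and all $i\in A_s$, of the five-dimensional cubes
\[
\Lambda_{s,i}=\big\{(s,y):\ y_i\in\{1,2\},\ \ y_{i^*}=0,\ \ y_j\in\{0,1\}\text{ for the other four }j\big\}.
\]
Let $F$ be the set of all points $(s,e_i)$. Such a point is in $\Lambda$ if and only if $i\in A_s$.

(a) A point of $\Lambda$ has five neighbors in its own cube. A point $(s,y)\notin\Lambda$ has at most one neighbor in each of the three cubes $\Lambda_{s,i}$, and its other neighbors in $\Lambda$ are mirror neighbors. This gives at most $7$ if $y$ has at most four zeros. If $y=0$, then no mirror neighbor is in $\Lambda$. It remains to treat $y=te_i$ with $t\ge1$, where it suffices to find one cube at distance at least $2$. If $i\notin A_s$, then $\Lambda_{s,i^*}$ is such a cube. If $i\in A_s$, then $t\ge3$, and both cubes other than $\Lambda_{s,i}$ are.

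(b) The five mirror neighbors of $(s,e_i)$ disagree with it, and $(s,2e_i)$ agrees with it. The point $(s,0)$ is not in $\Lambda$. If $i$ and $j$ are both in $A_s$ or both outside it, then $(s,e_i+e_j)$ agrees with $(s,e_i)$ and $(s,e_j)$. Otherwise $(s,e_i+e_j)$ is in $\Lambda$ if and only if $j\ne i^*$. So $(s,e_i)$ has exactly two more disagreeing neighbors. For $i\in A_s$ they are $(s,0)$ and $(s,e_i+e_{i^*})$. For $i\notin A_s$ they are the points $(s,e_i+e_j)$ with $j\in A_s\setminus\{i^*\}$.

(c) The points outside $F$ that are adjacent to $F$ are of three kinds. The point $(s,0)$ has three neighbors of each state in $F$, so its sum is $0$. The sum for $(s,2e_i)$ is $1$. The sum for $(s,e_i+e_j)$ is $2$ if its two neighbors in $F$ agree with each other, and $0$ otherwise.
\end{proof}

Finally, we need a way to extend an arbitrary function on $\{0,1\}^r$ to a pattern whose margin can be controlled. Define two functions of a coordinate value:
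\[
\begin{array}{c|cccccccc}
\text{value}&-5,-4&-3,-2&-1&0&1&2&3,4&\ge5\\\hline
\bit&0&0&1&0&1&0&1&1\\
\sg&+&-&-&+&+&-&-&+
\end{array}
\]
For a vector $x$, let $\bit(x)=(\bit(x_i))_i$ and $\sg(x)=\prod_i\sg(x_i)$. We call $\{-1,0,1,2\}$ the \emph{central slot}, and $\{-4,-3\}$ and $\{4,5\}$ the \emph{lateral slots}.

\begin{observation}\label{obs:slots}
Let $\varphi:\{0,1\}^r\to\pmo$ be arbitrary, and consider the pattern $\varphi(\bit(x))\sg(x)$. Every coordinate contributes at least $0$ to the margin, and exactly $0$ if its value is in a slot. A step out of a lateral slot does not change the state.
\end{observation}
\begin{proof}
The two neighbors of a value in the central slot have the same bit and opposite signs. Every other value has a neighbor with the same bit and sign. For a value in a lateral slot, that neighbor is outside the slot, and the neighbor inside the slot has the same bit and the opposite sign.
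\end{proof}

\subsection{The construction}

Set
\[
L=r+2,\qquad\Delta=4r+12L=16r+24,\qquad K=\Delta+6,\qquad m=k-2r-6L .
\]
The assumption on $k$ says that $2m\ge3K$. Write a cell of $T$ as $(q,\xi)$ with $q=(x,x',\rho)$. Here $x$ and $x'$ have $r$ coordinates each, $\rho=(\rho_1,\dots,\rho_L)$ consists of $L$ blocks of six coordinates, and $\xi$ has $m$ coordinates. Thus $\Delta$ is the number of neighbors of a cell in the directions of $q$. Let $\beta(\rho)=\prod_l\beta(\rho_l)$.

\paragraph{Basic patterns.}
The \emph{basic patterns} are
\[
\Phi_*(q)=\sg(x')\beta(\rho)\qquad\text{and}\qquad\Phi_\varphi(q)=\varphi(\bit(x))\,\sg(x)\,\beta(\rho)\quad\text{for }\varphi:\{0,1\}^r\to\pmo .
\]
Each of them is constant along $r$ coordinates, which contribute $2r$ to its margin. By Claim~\ref{clm:core} and Observation~\ref{obs:slots}, its margin is at least $2r-2L=-4$. Equality holds if $\rho\in F^L$ and all coordinates of $x$ and $x'$ are in slots.

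\paragraph{The field.}
For $v\in\Net$, let $o(v)=r$ if $\alpha(v)=+1$, and $o(v)=2r-\deg v$ if $\alpha(v)=-1$. Define $h:\{0,1\}^r\to\Z$ by
\[
h(v)=-\alpha(v)\big(\Delta+4-2o(v)-2t(v)\big)\quad\text{for }v\in\Net,\qquad h(v)=K\quad\text{otherwise}.
\]
Since $o(v)+t(v)\le2r+4$, we have $\Delta-4r-4\le|h|\le K$, and $h(v)$ has sign $-\alpha(v)$ on $\Net$. The values of $h-K$ are even and lie in $[-2K,0]$, and $2m-K$ is even and at least $2K$. So $h-K$ is a sum of $2m-K$ functions $\varphi:\{0,1\}^r\to\pmo$. Take the corresponding patterns $\Phi_\varphi$ together with $K$ copies of $\Phi_*$, and name these $2m$ patterns $\Phi_{j,+}$ and $\Phi_{j,-}$ for $j=1,\dots,m$. Their sum is the \emph{field}
\[
\Psi(q)=\beta(\rho)\big[\sg(x)\,(h(\bit(x))-K)+K\,\sg(x')\big].
\]
Its absolute value is $|h(\bit(x))|$ or $2K-h(\bit(x))$, so $|\Psi|\ge\Delta-4r-4>0$ everywhere.

\paragraph{The scaffold.}
The cells with $\xi\ne0$ form the \emph{scaffold}, and their states do not depend on $a_0$. Let $\omega(i)=+1$ for $|i|\in\{1,2\}$ and $\omega(i)=-1$ for $|i|\ge3$. Set
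\[
\tau[a_0](q,\xi)=\begin{cases}
\omega(\xi_j)\,\Phi_{j,\sign\xi_j}(q)&\text{if $\xi_j$ is the only nonzero coordinate of $\xi$},\\[2pt]
\Phi_*(q)\prod_{j:\,\xi_j\ne0}\sign(\xi_j)\,\omega(\xi_j)&\text{if $\xi$ has at least two nonzero coordinates}.
\end{cases}
\]
For a coordinate of $\xi$, the central slot is $\{0\}$ and the lateral slots are $\{-3,-2\}$ and $\{2,3\}$. The conclusions of Observation~\ref{obs:slots} hold for these coordinates at every scaffold cell. Indeed, if $\xi_j=0$, then the two neighbors in direction $j$ have opposite states. If $\xi_j\ne0$, then one of them has the same $\sign(\xi_j)$ and the same $\omega(\xi_j)$, and hence the same state. In a lateral slot, that neighbor is the one outside the slot, and the other has the opposite state.

\paragraph{The central layer.}
The states of the $2m$ scaffold neighbors of a cell $(q,0)$ sum to $\Psi(q)$. We call $(q,0)$ a \emph{copy of $v\in\Net$} if $x=v$, $x'\in\{0,1\}^r$ and $\rho\in\Lambda^L$. A copy of $v$ has field $h(v)$, and we give it the state $a_0(v)$. Every other cell $(q,0)$ gets the state $\sign\Psi(q)$. No copy lies on the rim. Fix $\rho^*\in(F\cap\Lambda)^L$ and let $\iota(v)=(v,0,\rho^*,0)$.

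The $\Delta$ neighbors of a copy of $v$ in the central layer are of four kinds.
\begin{enumerate}
\item[(N1)] There are $\deg v$ copies of the neighbors of $v$ in $\Net$.
\item[(N2)] There are $2r-\deg v$ cells with $x\notin\Net$. They have $\Psi\ge K$, since $\Psi=K$ if $x\in\{0,1\}^r$ and $\Psi=2K-h(\bit(x))$ otherwise.
\item[(N3)] There are $r$ cells with $x'\notin\{0,1\}^r$. They have $\Psi=h(v)-2K\le-K$.
\item[(N4)] Each remaining neighbor is a copy of $v$, or has $\rho\notin\Lambda^L$. In the latter case it has $\Psi=-h(v)$, and so its state is $\alpha(v)$.
\end{enumerate}
Exactly $o(v)$ of the neighbors of kinds (N2) and (N3) have the state $-\alpha(v)$.

\subsection{The proof of Proposition~\ref{prop:embed}}

\begin{proof}[Proof of the first item]
A scaffold cell gets a contribution of at least $-4$ from $q$, at least $0$ from $\xi$, and $4$ from the adjacent positions. So it is content.

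Consider a cell of the central layer whose state is $\sign\Psi(q)$. By Claim~\ref{clm:core}(a), in each block $\rho_l$ it has at least five neighbors with the same value of $\beta(\rho_l)$, and these have the same state as the cell. Its margin is therefore at least
\[
|\Psi(q)|+10L-(\Delta+4)\ge10L-4r-8>0 .
\]

The remaining cells at position $p$ are the copies of vertices $v$ with $a(v,p)=\alpha(v)$. Such a copy agrees with its neighbors of kind (N4). If $\lambda$ is the load of $(v,p)$, then its margin is
\begin{equation}\label{eq:load}
-|h(v)|+\Delta+4-2\big(o(v)+\lambda\big)=2\big(t(v)-\lambda\big),
\end{equation}
which is nonnegative because $(v,p)$ is satisfied.
\end{proof}

\begin{proof}[Proof of the second item]
Let $\tau=\sigma(\cdot,p_0)=\tau[a_0]$. Choose a slot for each coordinate of $x$, $x'$ and $\xi$, such that at least one slot of $\xi$ is lateral. We call the product $C$ of these slots and of $F^L$ a \emph{box}. A box lies in the scaffold and off the rim, and $\mu_\tau=-4$ on it.

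We show that every box is frozen, together with every cell reached from it by a step out of one of its lateral slots. The proof is by induction on the number of central slots. Let $u\notin C$ be adjacent to $C$. It lies outside $C$ in exactly one factor, and there are three cases.
\begin{itemize}
\item The factor is a block $\rho_l$. Along this block $\tau$ equals $\beta$ or $-\beta$, so $\nu_C(u)\ge0$ by Claim~\ref{clm:core}(c).
\item The factor is a lateral slot. Then $u$ has one neighbor in $C$ and agrees with it, so $\nu_C(u)=1$.
\item The factor is a central slot. Each value adjacent to a central slot is also adjacent to a lateral slot. So $u$ is reached by a step out of a lateral slot of a box with one central slot fewer, and it is frozen by the induction hypothesis.
\end{itemize}
Claim~\ref{clm:freeze} now completes the induction step. The base case is the same argument without the third case.

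In particular, the cells $(q,\pm e_j)$ are frozen whenever $x,x'\in\{-1,0,1,2\}^r$ and $\rho=\rho^*$. For such $q$, the scaffold neighbors of $(q,0)$ sum to $\Psi(q)$ at every position. This applies to $\iota(v)$ and to its neighbors of kinds (N2) and (N3). Those neighbors are content and have $|\Psi|\ge K>\Delta+4$, so they have the state $\sign\Psi$ at every position.

Now suppose that $\sigma(\iota(v),p)=\alpha(v)$, and let $\lambda$ be the load of $(v,p)$ in the assignment read from $\sigma$. The neighbors of $\iota(v)$ of kind (N1) are the cells $\iota(v')$ for the neighbors $v'$ of $v$. Whatever the states of its neighbors of kind (N4), the margin of $(\iota(v),p)$ is at most the quantity in \eqref{eq:load}. The cell is content, so $\lambda\le t(v)$.
\end{proof}

\end{document}
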